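# A short proof of the DFS-burning bijection between $G$-parking functions and spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perkinson, Yang and Yu proved that a depth-first version of Dhar's burning algorithm is a bijection from the parking functions of a graph to its spanning trees. It sends a parking function of degree $d$ to a tree with $g-d$ $\kappa$-inversions, where $g$ is the circuit rank. We give a self-contained proof in three short steps. The tree and the parking function are two records of one search: the tree records who ignites each vertex, and the parking function records after how many failed attempts. One identity at each vertex then gives the parking condition, the inversion count, and a closed formula for the inverse map.

## 1. The theorem

Let $G=(V,E)$ be a connected simple graph on $V=\{0,\dots,n\}$, with an arbitrary root $r\in V$. Put $g=|E|-n$. For $v\in S\subseteq V$, let $d_S(v)$ be the number of neighbours of $v$ outside $S$.

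A *parking function* is a map $P\colon V\setminus\{r\}\to\mathbb N=\{0,1,2,\dots\}$ such that every nonempty $S\subseteq V\setminus\{r\}$ contains a vertex $v$ with $P(v)<d_S(v)$. Its *degree* is $\deg P=\sum_v P(v)$. Write $\mathsf{PF}(G)$ for the set of parking functions and $\mathsf{SPT}(G)$ for the set of spanning trees rooted at $r$.

A *$\kappa$-inversion* of $T\in\mathsf{SPT}(G)$ is a pair $(i,v)$ such that $i\ne r$ is an ancestor of $v$, $i>v$, and the parent of $i$ is adjacent to $v$ in $G$. Let $\kappa_v(T)$ be the number of $\kappa$-inversions with second entry $v$, and let $\kappa(T)=\sum_{v\neq r}\kappa_v(T)$.

Consider the following procedure.

```
visit(u):
    burn u
    for each neighbour v of u, in decreasing order:
        if v is unburnt:
            u asks v, and v says yes or no
            if v says yes: visit(v)
```

A *run* is an execution of $\mathrm{visit}(r)$, starting with nothing burnt, in which the answers are arbitrary. It is *complete* if it burns every vertex. A run $R$ has two records:

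$$
T_R=\{(u,v): v\text{ said yes to }u\},\qquad P_R(v)=\text{the number of times }v\text{ said no}\quad(v\ne r).
$$

The two algorithms of [11] are two rules for answering.

- **Algorithm 1 (DFS-burning).** The input is a map $P\colon V\setminus\{r\}\to\mathbb N$. Each $v$ says no to its first $P(v)$ questions and yes to the next. The output is $\phi(P)=T_R$.
- **Algorithm 2.** The input is $T\in\mathsf{SPT}(G)$. Each $v$ says yes to its parent in $T$ and no to everyone else. The output is $\psi(T)=P_R$.

In [11] a "no" is called a dampened edge. The pseudocode there counts these at $v$ downwards from $P(v)$ in Algorithm 1, and upwards from $0$ in Algorithm 2.

**Theorem** (Perkinson–Yang–Yu [11]). *The map $\phi$ is a bijection $\mathsf{PF}(G)\to\mathsf{SPT}(G)$ with inverse $\psi$, and*

$$
\kappa(\phi(P))=g-\deg P\qquad\text{for all }P\in\mathsf{PF}(G).
$$

## 2. Earlier work and what is new

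For complete graphs, the equidistribution of the two statistics is due to Kreweras [10]. Stanley [13] asked for a nonrecursive bijection, and such bijections were given by Shin [12] and by Guedes de Oliveira and Las Vergnas [8]. The statistic $\kappa$ is due to Gessel [6]. Chebikin and Pylyavskyy [2] and Kostić and Yan [9] gave other bijections for general graphs, in which $P(v)$ is the rank of the parent of $v$ among its neighbours.

The proof of the theorem in [11] has four parts.

- **(a)** It proves both directions of Dhar's criterion [3]: Algorithm 1 burns every vertex if and only if its input is a parking function.
- **(b)** It attaches a list of marked edges to each input of each algorithm. It proves $\phi\psi=\mathrm{id}$ by analysing, in two cases, the first place where two lists differ.
- **(c)** It proves that $\phi$ is injective by a second such analysis.
- **(d)** It proves a lemma comparing depth-first trees before and after the deletion of an edge. It obtains the formula for $\kappa$ by iterating along a chain of auxiliary graphs and functions.

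Gaydarov and Hopkins [5] extended the theorem to multigraphs. They observed that, in a simple graph, the edges which survive the burning are exactly the edges $\{\mathrm{parent}(i),v\}$ coming from $\kappa$-inversions $(i,v)$. These are the depth-first externally active edges of Gessel and Sagan [7]. This observation replaces (d). Duarte and Guedes de Oliveira [4] extended the bijection to directed multigraphs, following the arguments of [11]. The shortest previous route that I know is therefore (a), (b) and (c), followed by the observation of [5].

The contribution of this note is a simpler proof, which differs from that route in two ways.

1. **Parts (b) and (c) are eliminated.** We start from a run with arbitrary answers and observe that, if it is complete, it obeys both rules at once. No two executions are compared.
2. **The parking condition and the formula for $\kappa$ come from one identity**, equation (1) below. It refines the edge count of [5] to each vertex. Dropping a term gives the parking condition, and summing gives the formula for $\kappa$. It also gives a closed formula for $\psi$, which I have not seen stated before.

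Step 1 below and the choice of the first burnt vertex of a set in Step 3 are the standard burning arguments that go back to Dhar. The proof uses no result from the literature.

## 3. Proof of the theorem

Three facts can be read off from the procedure.

- No vertex is visited twice. So every run ends, and no vertex asks another twice.
- $T_R$ is the tree of recursive calls. So the vertices burnt during $\mathrm{visit}(i)$ are $i$ and its descendants in $T_R$, and $T_R$ is a spanning tree if $R$ is complete.
- Each question is determined by the earlier answers. So a rule for answering determines the run.

**Step 1.** *On $P\in\mathsf{PF}(G)$, Algorithm 1 makes a complete run $R$ with $P_R=P$. On $T\in\mathsf{SPT}(G)$, Algorithm 2 makes a complete run $R$ with $T_R=T$.*

Let $S\subseteq V\setminus\{r\}$ be the set of vertices left unburnt. Every $v\in S$ has said no to each of its neighbours outside $S$. For Algorithm 1 this gives $P(v)\ge d_S(v)$ for all $v\in S$, so $S$ is empty. For Algorithm 2 it shows that $S$ contains the parent of each of its members. Since $r\notin S$, again $S$ is empty.

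Hence every $v\neq r$ says yes. It does so after saying no exactly $P(v)$ times in the first case, and to its parent in $T$ in the second.

**Step 2.** *A complete run $R$ is both the run of Algorithm 1 on $P_R$ and the run of Algorithm 2 on $T_R$. Hence $\phi(P_R)=T_R$ and $\psi(T_R)=P_R$.*

In $R$, each $v\ne r$ says no $P_R(v)$ times and then says yes. This is the first rule. Its one yes goes to its parent in $T_R$, who asks only once. This is the second rule.

**Step 3.** *If $R$ is complete, then $P_R\in\mathsf{PF}(G)$ and $\kappa(T_R)=g-\deg P_R$.*

For $v\ne r$, let $b(v)$ be the number of neighbours of $v$ that burn before $v$. We claim that

$$
b(v)=P_R(v)+1+\kappa_v(T_R). \tag{1}
$$

Exactly $P_R(v)+1$ neighbours ask $v$, and all of them burn before $v$. A neighbour $u$ burns before $v$ without asking it if and only if $v$ burns after $u$ but before the loop of $u$ reaches $v$. The vertices that burn in that interval are precisely the children $i>v$ of $u$ and their descendants. So the neighbours $u$ in question are precisely the parents of the vertices $i$ for which $(i,v)$ is a $\kappa$-inversion. Distinct non-root ancestors of $v$ have distinct parents, so there are $\kappa_v(T_R)$ such neighbours. This proves (1).

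Given a nonempty $S\subseteq V\setminus\{r\}$, let $v$ be its first vertex to burn. Then (1) gives $P_R(v)<b(v)\le d_S(v)$, so $P_R$ is a parking function.

The sum $\sum_{v\ne r}b(v)$ counts each edge once, at the end that burns later. Summing (1) therefore gives $|E|=\deg P_R+n+\kappa(T_R)$, as required.

**Conclusion.** By Steps 2 and 3, each complete run $R$ gives a pair $(P_R,T_R)\in\mathsf{PF}(G)\times\mathsf{SPT}(G)$ with

$$
\phi(P_R)=T_R,\qquad \psi(T_R)=P_R,\qquad \kappa(T_R)=g-\deg P_R .
$$

By Step 1, every parking function and every spanning tree occurs in such a pair. This proves the theorem. ∎

## 4. A closed formula for the inverse

List the vertices of $T\in\mathsf{SPT}(G)$ in preorder, taking the children of each vertex in decreasing order. Let $b_T(v)$ be the number of neighbours of $v$ in $G$ that precede $v$ in this list.

**Corollary.** *For every $T\in\mathsf{SPT}(G)$ and every $v\ne r$,*

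$$
\psi(T)(v)=b_T(v)-1-\kappa_v(T).
$$

*Moreover, for every $P\in\mathsf{PF}(G)$, the map $v\mapsto P(v)+\kappa_v(\phi(P))$ is a parking function of the largest possible degree, $g$.*

*Proof.* A complete run $R$ burns the vertices in the preorder of $T_R$, so the formula is (1) applied to the run of Algorithm 2 on $T$. For $T=\phi(P)$, the map in the second assertion is therefore $b_T-1$. It is nonnegative, and it is a parking function because the first vertex $v$ of any nonempty $S\subseteq V\setminus\{r\}$ in preorder satisfies $b_T(v)-1<d_S(v)$. Its degree is $|E|-n=g$. By the theorem, no parking function has larger degree. ∎

Thus the $\kappa$-inversions of $\phi(P)$ specify where to add $g-\deg P$ units to make $P$ maximal. The description of maximal parking functions as indegree minus one in an acyclic orientation with unique source $r$ is well known; see [1]. For complete graphs, Shin [12] defines a different bijection by a similar subtraction of inversion counts from vertex labels.

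**Example.** Take the graph of [11] with edges $01,02,13,23,24,34$ and root $0$, and let $(P(1),\dots,P(4))=(0,0,1,0)$. The questions and answers are

$$
0\to2\ \text{(yes)},\quad 2\to4\ \text{(yes)},\quad 4\to3\ \text{(no)},\quad 2\to3\ \text{(yes)},\quad 3\to1\ \text{(yes)}.
$$

The burning order is $0,2,4,3,1$, so $(b(1),\dots,b(4))=(2,1,2,1)$. Vertex $0$ never asks $1$, because $1$ burns during $\mathrm{visit}(2)$. This corresponds to the only $\kappa$-inversion, $(2,1)$. Identity (1) reads

$$
(2,1,2,1)=(0,0,1,0)+(1,1,1,1)+(1,0,0,0).
$$
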